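\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Continuous-variable quantum key distribution beyond the coherent-state limit using a few non-Gaussian states}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a discrete-modulation protocol with homodyne detection whose $2M$ signals are non-Gaussian superpositions of at most $M-1$ photons. We derive a closed-form key rate that holds against arbitrary collective attacks, without assuming a linear channel or a photon-number cutoff at the receiver. At high loss and low noise, with standard reverse reconciliation, it exceeds the rate of \emph{every} modulation of coherent states, including the Gaussian one. Four states suffice at reconciliation efficiency $80\%$, six at $95\%$, and ten at $100\%$. No fixed finite constellation of pure Gaussian states, squeezed or not, can do this. On a high-loss noiseless line, $2M$ states reach a fraction $1-O(1/M)$ of the repeaterless secret-key capacity, and this order is optimal.
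\end{abstract}

\section{Introduction}

Continuous-variable (CV) quantum key distribution (QKD) is usually performed with Gaussian-modulated coherent states \cite{GG02} and reverse reconciliation \cite{GG02R}. On a noiseless line of small transmissivity $T$ this gives about $T/2$ nats per pulse \cite{Grosshans05}, half the repeaterless capacity $-\ln(1-T)$ \cite{PLOB}. The capacity can be approached with a continuous modulation of strongly squeezed states \cite{CLV,PLOB}. Finite constellations simplify modulation and error correction \cite{LG09}. Their security is now established against collective attacks \cite{Ghorai,Lin,Denys,Kaur} and against general attacks \cite{Navarro,Kamin}. The benchmark for their performance has remained the Gaussian modulation of coherent states, which shaped constellations approach from below, typically with 64 to 256 points \cite{Denys,Mi,Parente}.

One may hope to do better by changing the signal states. Finite alphabets of squeezed states \cite{Seyfarth} and superpositions of the vacuum and one photon \cite{Lee} have been considered, and the bound of Ref.~\cite{Denys} applies to arbitrary states. Aguiar, Borelli, Roversi and Vidiella-Barranco \cite{Aguiar} proposed four photon-added-then-subtracted coherent states (PASCS). They reported an advantage over four coherent states, with a range of about 220 km at excess noise $0.01$. Their analysis uses the covariance matrix of a linear channel, so it does not cover all collective attacks. To our knowledge, no fixed finite constellation has been shown to surpass Gaussian-modulated coherent states at high loss.

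Here we give such constellations and prove their security against arbitrary collective attacks. The smallest has four states. At high loss, without noise and with perfect reconciliation, it yields at least $0.237\,T$ nats per pulse. Under the same conditions the PASCS protocol cannot exceed $0.066\,T$ at its recommended amplitude, and the usual four coherent states cannot exceed $0.23\,T$ at any amplitude. Ten of our states yield $0.536\,T$, more than any number of coherent states, and fewer are needed when reconciliation is imperfect. Every comparison is with an upper bound obtained from an explicit attack, so a better security proof for the competing protocol cannot reverse it. We also show that a finite constellation needs non-Gaussian states for this advantage, and we find the optimal order of convergence to the capacity.

Section 2 describes the protocol and its states. Section 3 bounds Eve's information. Section 4 evaluates the key rate and compares it with upper bounds for other constellations. Section 5 concludes.

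\section{Protocol with discrete modulation of non-Gaussian states}

Logarithms are natural, $S$ is the von Neumann entropy, $D$ is the relative entropy, and $g(v)=(v+1)\ln(v+1)-v\ln v$. The optical mode has annihilation operator $b$, photon number $\hat n=b^\dagger b$, and quadratures $\hat x=b+b^\dagger$ and $\hat p=-i(b-b^\dagger)$. The \emph{line} $(T,\xi)$ is a Gaussian random displacement of variance $\xi$ per quadrature, followed by a pure loss of transmissivity $T$.

Alice sends a state with label $J$, and Bob obtains an outcome $Y$. With reverse reconciliation of efficiency $\beta\le1$, the asymptotic rate against collective attacks is \cite{DW}
\begin{equation}
K=\beta I(J:Y)-\sup\chi(Y:E). \label{K}
\end{equation}
Here $\chi$ is the Holevo information, and the supremum runs over the attacks compatible with the observed data. This is the figure of merit of Refs.~\cite{Aguiar,Denys,Mi}, and all our statements refer to it.

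\subsection{Protocol with $2M$ truncated squeezed states}

Fix $M\ge2$ and positive probabilities $\lambda_0,\dots,\lambda_{M-1}$. On the span of the first $M$ Fock states define
\begin{equation}
\tau=\sum_{k=0}^{M-1}\lambda_k\ket k\bra k,\qquad
R=\sum_{k=1}^{M-1}\sqrt{\frac{k\lambda_k}{\lambda_{k-1}}}\,\ket k\bra{k-1},\qquad Q=R+R^\dagger ,
\end{equation}
and let $\bar n=\sum_kk\lambda_k=\tr\tau R^\dagger R$. Let $z_j$ be the eigenvalues of $Q$ and $\ket{v_j}$ its real orthonormal eigenvectors. The key states, test states and probabilities are
\begin{equation}
\ket{\psi_j}=\frac{\sqrt\tau\,\ket{v_j}}{\sqrt{p_j}},\qquad
\ket{\psi'_j}=i^{\hat n}\ket{\psi_j},\qquad p_j=\bra{v_j}\tau\ket{v_j}.
\end{equation}
Both families have average state $\tau$.

Our main choice is the \emph{geometric} one, $\lambda_k\propto q^k$ with $0<q<1$. Then $Q$ is $\sqrt q$ times the truncated quadrature $\hat x$. Hence $z_j=\sqrt q\,\zeta_j$, where the $\zeta_j$ are the zeros of the probabilists' Hermite polynomial $\mathrm{He}_M$, and
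\begin{equation}
\ket{\psi_j}\propto\sum_{k=0}^{M-1}\frac{q^{k/2}\,\mathrm{He}_k(\zeta_j)}{\sqrt{k!}}\,\ket k .
\end{equation}
These are photon-number truncations of the displaced squeezed states used in Ref.~\cite{CLV}. Hermite zeros were used to place coherent states in Ref.~\cite{Kaur}. For $M=2$ the four signals are
\begin{equation}
\frac{\ket0+i^l\sqrt q\,\ket1}{\sqrt{1+q}},\qquad l=0,1,2,3,
\end{equation}
which have the same four-phase arrangement as the PASCS. Tailored superpositions of up to three photons, which is what $M\le4$ requires, have been produced by heralding \cite{Yukawa}.

In each round Alice chooses a family and sends its $j$th state with probability $p_j$. Bob independently measures $\hat x$ or $\hat p$. A key state measured in $\hat x$ makes a key round, and a test state measured in $\hat p$ makes a test round. Both choices are biased so that asymptotically almost all rounds are key rounds \cite{LCA}. From the test rounds and a sample of the key rounds, Alice and Bob estimate the distribution of $Y$ and the numbers
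\begin{equation}
c_x=\E_{\rm key}[z_JY],\quad c_p=\E_{\rm test}[z_JY],\quad
n_B=\tfrac14\big(\E_{\rm key}Y^2+\E_{\rm test}Y^2-2\big).
\end{equation}
Reconciliation and privacy amplification follow. From now on $Y$ denotes the outcome of a key round.

\section{Security proof against collective attacks}

In the entanglement-based version, Alice prepares $\sum_k\sqrt{\lambda_k}\ket k_A\ket k$. Measuring $Q$ on $A$ prepares the key states. Measuring $Q'=i^{-\hat n}Qi^{\hat n}=-i(R-R^\dagger)$ prepares the test states. A collective attack produces a pure state $\ket\Psi_{ABE}$ with $\rho_A=\tau$ and $\av{b^\dagger b}=n_B$. We require only that the observed $n_B$ be finite and $c_x$ positive.

We \emph{define} from the data
\begin{equation}
T=\Big(\frac{c_x}{2\bar n}\Big)^2,\qquad
\delta=n_B-\frac{\sqrt T}{2}(c_x+c_p)+T\bar n .
\end{equation}
Since $Q\hat x+Q'\hat p=2(Rb^\dagger+R^\dagger b)$, we have
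\begin{equation}
\delta=\|C\Psi\|^2,\qquad C=b-\sqrt T\,R , \label{C}
\end{equation}
where $R$ acts on $A$ and $b$ on $B$. A related sum of squares is used in Ref.~\cite{Denys} to bound a covariance matrix. We will not pass to a Gaussian state, because that step would count the truncation as channel noise.

For the rest of this section the weights are geometric. Put $\zeta=\max_j\zeta_j$ and
\begin{equation}
L=\ln\frac1q,\quad \Lambda=2-\ln\lambda_{M-1},\quad \epsilon=\zeta\sqrt T,\quad
\delta'=\frac{\delta}{(1-\epsilon)^2},\quad u=\frac{T\bar nL}{1-q}.
\end{equation}
We assume $\epsilon\le1/3$. Note that $\|R\|=\sqrt{q(M-1)}\le\|Q\|=\sqrt q\,\zeta$.

Given $Y=y$, the state of $AE$ is pure. Let $\rho_y$ be its marginal on $A$. Then
\begin{equation}
\chi(Y:E)=\big[S(\rho_{AB})-S(\tau)\big]+\big[S(\tau)-\E\,S(\rho_Y)\big], \label{split}
\end{equation}
and we bound the two brackets separately.

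\paragraph{The joint entropy.}
The operator $C^\dagger C$ preserves the sectors of fixed photon-number difference $d=\hat n_A-\hat n_B$. In sector $d$, Bob's photon number $m$ runs from $\max(0,-d)$ to $M-1-d$, and $b$ has singular values $\sqrt m$. Label the eigenvectors of $C^\dagger C$ in this sector by the same integers $m$, in order of increasing eigenvalue.

Since $\sqrt T\|R\|\le\epsilon$, Weyl's inequality shows that the singular value of $C$ with label $m$ is at least $\sqrt m-\epsilon$. The corresponding eigenvalue of $C^\dagger C$ is therefore at least $(1-\epsilon)^2m$, which is trivial for $m=0$.

Measuring $\rho_{AB}$ in this eigenbasis gives random labels $(d,m)$ with
\[
\E m\le\delta',\qquad \E d=\bar n-n_B,\qquad d+m\in\{0,\dots,M-1\}.
\]
Their Shannon entropies obey $H(m)\le g(\delta')$ and
\[
H(d+m)\le-\E\ln\lambda_{d+m}=S(\tau)-L(n_B-\E m).
\]
As $S(\rho_{AB})\le H(d+m)+H(m)$, we find
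\begin{equation}
S(\rho_{AB})-S(\tau)\le-L(n_B-\delta')+g(\delta'). \label{first}
\end{equation}

\paragraph{Reference states.}
Let $s=\sqrt T\,L/(1-q)$. Since $\sqrt q\,L\le1-q$, we have $\|sQ\|\le\epsilon$. Define
\[
H_y=\ln\tau+syQ,\qquad Z(y)=\tr e^{H_y},\qquad \sigma_y=e^{H_y}/Z(y).
\]
The matrix $Q$ has nonnegative entries and reverses photon-number parity. So the odd terms of the Dyson series of $Z$ vanish, and the even terms are nonnegative. The quadratic term is
\[
s^2y^2\sum_k kq\,\frac{\lambda_{k-1}-\lambda_k}{L}=uy^2 .
\]
Combining this with the Golden--Thompson inequality $Z(y)\le\tr\tau e^{syQ}=\tr\tau\cosh(syQ)$ gives
\begin{equation}
1+uy^2\le Z(y)\le\cosh\epsilon y,\qquad 2-\ln\sigma_y\le\Lambda+2\epsilon|y|. \label{Z}
\end{equation}
Now average the identity $-S(\rho_y)=D(\rho_y\|\sigma_y)+\tr\rho_y\ln\sigma_y$. Using $\E\rho_Y=\tau$ and $s\,\E[Y\tr\rho_YQ]=sc_x=2u$, we obtain
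\begin{equation}
S(\tau)-\E\,S(\rho_Y)\le2u-\E\ln(1+uY^2)+\E\,D(\rho_Y\|\sigma_Y). \label{second}
\end{equation}
It remains to show that the last term is small.

\paragraph{Relative entropy from a distance between purifications.}
We write vectors of $AE$ as matrices with $M$ rows, with Hilbert--Schmidt norm $\|\cdot\|_2$. Let $X$ and $\Theta$ be two such matrices, with normalized marginals $\rho=XX^\dagger/\|X\|_2^2$ and $\sigma=\Theta\Theta^\dagger/\|\Theta\|_2^2>0$. We claim that
\begin{equation}
\|X\|_2^2\,D(\rho\|\sigma)\le\tr\big[(X-\Theta)^\dagger(2-\ln\sigma)(X-\Theta)\big]. \label{BM}
\end{equation}
This resembles the known comparison of relative entropy with Hellinger distance, of which Ref.~\cite{FO} gives a quantum version.

To prove it, we may restrict $E$ to the finite-dimensional span of the rows of $X$ and $\Theta$. The function $\mathcal F(X)=\|X\|_2^2\,[2+S(\rho)]$ equals
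\[
f(a)=2|a|^2-\sum_ia_i^2\ln\frac{a_i^2}{|a|^2}
\]
evaluated at the singular values of $X$. The function $f$ is $C^1$ on $\mathbb R^M$. Off the coordinate hyperplanes its Hessian is
\[
-2\,\mathrm{diag}\big(\ln(a_i^2/|a|^2)\big)+4aa^{\mathsf T}/|a|^2\ge0,
\]
so $f$ is convex. A convex function that is invariant under permutations and sign changes, applied to singular values, is a convex function of the matrix \cite{Lewis}. Thus $\mathcal F$ is convex.

With $G=2-\ln\sigma$, the value of $\mathcal F$ at $\Theta$ is $\tr\Theta^\dagger G\Theta$ and its gradient there is $2G\Theta$. The tangent inequality reads
\[
\mathcal F(X)\ge\tr X^\dagger GX-\tr(X-\Theta)^\dagger G(X-\Theta).
\]
This is (\ref{BM}), because $\tr X^\dagger GX-\mathcal F(X)=\|X\|_2^2D(\rho\|\sigma)$.

\paragraph{The attacked state to first order.}
Write $\ket\Psi=\sum_m\Psi_m\ket m_B$ and $\Psi(y)=\sum_m\Psi_m\mathrm{He}_m(y)/\sqrt{m!}$. If $\gamma$ is the standard normal law, then $Y$ has law $\|\Psi(y)\|_2^2\,d\gamma(y)$, and $\rho_y\propto\Psi(y)\Psi(y)^\dagger$. For matrix-valued functions define the norm
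\[
\|X\|_*^2=\int(\Lambda+2\epsilon|y|)\,\|X(y)\|_2^2\,d\gamma .
\]
By the Cauchy--Schwarz inequality and $2\sqrt6<5$,
\begin{equation}
\int\|X\|_2^2\,d\gamma\le v,\quad \int y^2\|X\|_2^2\,d\gamma\le6v
\quad\Longrightarrow\quad\|X\|_*^2\le(\Lambda+5\epsilon)v. \label{weight}
\end{equation}

Enlarging $E$ if necessary, take a polar decomposition $\Psi_0=\sqrt\omega\,W$ with $WW^\dagger=1$. Define
\[
\Phi=\sqrt\tau\,W,\qquad \Delta(y)=\Psi(y)-(1+\sqrt T\,yR)\Phi .
\]
The matrix $\tau-\omega=\sum_{m\ge1}\Psi_m\Psi_m^\dagger$ is positive and has trace at most $n_B$. For $V=\sqrt\tau-\sqrt\omega$ we have
\[
\tr V(\tau-\omega)=\tr(\sqrt\tau+\sqrt\omega)V^2\ge\sqrt{\lambda_{M-1}}\,\|V\|_2^2 .
\]
So the vacuum component $\Delta_0=-VW$ satisfies $\|\Delta_0\|_2\le n_B/\sqrt{\lambda_{M-1}}$.

The Powers--St{\o}rmer inequality $\|V\|_2^2\le\tr(\tau-\omega)$ also gives $\|\Psi-\Phi\ket0\|^2\le2n_B$. From
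\[
b\Delta=C\Psi+\sqrt T\,R\,(\Psi-\Phi\ket0)
\]
we conclude that
\begin{equation}
\|\Delta_0\|_2^2+\|b\Delta\|^2\le
w:=\frac{n_B^2}{\lambda_{M-1}}+\Big(\sqrt\delta+\sqrt{2q(M-1)Tn_B}\Big)^2 .
\end{equation}
Because $1\le\ket0\bra0+\hat n$ and $\hat x^2\le4\hat n+2$, Eq.~(\ref{weight}) applies with $v=w$. Hence $\|\Delta\|_*^2\le(\Lambda+5\epsilon)w$.

\paragraph{A nearby purification of the reference states.}
Let $\Omega=\sqrt T(R-R^\dagger)/(1+\sqrt q)$. It is anti-Hermitian, with $\|\Omega\|\le\epsilon/2$. The matrix
\[
\Theta(y)=e^{H_y/2}e^{y\Omega}W
\]
has normalized marginal $\sigma_y$, and $\Theta(0)=\Phi$.

Put $a_k=\sqrt{Tk\lambda_k}/(1+\sqrt q)$. The derivative of $e^{H_y/2}$ at $y=0$ has the entry $a_k$ in both positions $(k,k-1)$ and $(k-1,k)$. In these positions $\sqrt\tau\,\Omega$ has entries $\sqrt q\,a_k$ and $-a_k$, respectively. All other entries vanish. Adding the two matrices gives $\Theta'(0)=\sqrt T\,R\Phi$.

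By Duhamel's formula and H\"older's inequality, the $l$th derivative of $e^{H_y/2}$ has Hilbert--Schmidt norm at most $(\epsilon/2)^l\sqrt{Z(y)}$. Therefore $\|\Theta''(y)\|_2\le\epsilon^2\sqrt{\cosh\epsilon y}$. The Taylor remainder $\Gamma(y)=\Theta(y)-(1+\sqrt T\,yR)\Phi$ then obeys
\[
\|\Gamma(y)\|_2^2\le\tfrac14\epsilon^4y^4\cosh\epsilon y .
\]
For $\epsilon\le1/3$,
\begin{align*}
\textstyle\int y^4\cosh\epsilon y\,d\gamma&=e^{\epsilon^2/2}(3+6\epsilon^2+\epsilon^4)<4,\\
\textstyle\int y^6\cosh\epsilon y\,d\gamma&=e^{\epsilon^2/2}(15+45\epsilon^2+15\epsilon^4+\epsilon^6)<24 .
\end{align*}
So (\ref{weight}) gives $\|\Gamma\|_*^2\le(\Lambda+5\epsilon)\epsilon^4$.

We now apply (\ref{BM}) and (\ref{Z}) at each $y$, with $X=\Psi(y)$. Since $\Psi-\Theta=\Delta-\Gamma$,
\begin{equation}
\E\,D(\rho_Y\|\sigma_Y)\le\|\Delta-\Gamma\|_*^2\le
\Pi:=(\Lambda+5\epsilon)\big(\sqrt w+\epsilon^2\big)^2 . \label{Pi}
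\end{equation}
Equations (\ref{split}), (\ref{first}), (\ref{second}) and (\ref{Pi}) prove the security bound.

\begin{theorem}\label{main}
For geometric weights and $\epsilon\le1/3$, every collective attack satisfies
\begin{equation}
\chi(Y:E)\le2u-\E\ln(1+uY^2)-L(n_B-\delta')+g(\delta')+\Pi .
\end{equation}
The right-hand side depends only on $M$, $q$ and the observed data.
\end{theorem}

\section{Results}

\paragraph{Key rate on a noisy line.}
Suppose that the data are those of the line $(T,\xi)$. Eve's attack remains arbitrary. Then
\begin{equation}
c_x=c_p=\sqrt T\,\tr(\sqrt\tau Q\sqrt\tau\,\hat x)=2\bar n\sqrt T,\qquad
n_B=T\bar n+\delta,\qquad \delta=\frac{T\xi}2 , \label{line}
\end{equation}
so the $T$ defined in Section 3 is the transmissivity.

The outcome $Y$ contains an independent Gaussian term of variance $1-T$, and $|Y|$ stochastically dominates the modulus of that term. With $\ln(1+v)\ge v-v^2/2$ this gives
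\[
\E\ln(1+uY^2)\ge(1-T)u-\tfrac32u^2 .
\]

Let $P_j$ be the law of $Y$ given $J=j$, let $y_j$ be its mean, and let $P=\sum_jp_jP_j$. The variational formula for relative entropy, with a linear test function, gives $D(P_j\|\gamma)\ge y_j^2/2$. The Cauchy--Schwarz inequality gives $\sum_jp_jy_j^2\ge c_x^2/\tr\tau Q^2$. Thus, for any weights,
\begin{equation}
I(J:Y)=\sum_jp_jD(P_j\|\gamma)-D(P\|\gamma)\ge\frac{2T\bar n^2}{\tr\tau Q^2}-D(P\|\gamma). \label{I}
\end{equation}
Bob's average state is phase invariant, and $\mathrm{He}_k(\hat x)$ is the normally ordered $k$th power of $\hat x$. Expanding $dP/d\gamma$ in Hermite polynomials yields
\begin{equation}
D(P\|\gamma)\le\ln\int\Big(\frac{dP}{d\gamma}\Big)^2d\gamma
=\ln\sum_{l\ge0}\binom{2l}{l}\frac{\av{b^{\dagger l}b^l}^2}{l!^2}. \label{D}
\end{equation}

For geometric weights, $\tr\tau Q^2=(1+q)\bar n$. The factorial moments of $\tau$ are at most those of the untruncated thermal state, and the line transforms these moments linearly with nonnegative coefficients. Hence $\av{b^{\dagger l}b^l}\le l!\,N^l$, where $N=Tq/(1-q)+\delta$. It follows that $D(P\|\gamma)\le-\frac12\ln(1-4N^2)$. Combining these estimates with Theorem \ref{main} gives the key rate.

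\begin{theorem}\label{rate}
For geometric weights, $\epsilon\le1/3$ and $N<1/2$, the rate on the line $(T,\xi)$ satisfies
\begin{equation}
K\ge\kappa_MT-g(\delta')-\Pi-L(\delta'-\delta)-uT-\tfrac32u^2+\tfrac12\ln(1-4N^2), \label{finite}
\end{equation}
where
\begin{equation}
\kappa_M=\bar n\left[\frac{2\beta}{1+q}-\frac{q\ln(1/q)}{1-q}\right].
\end{equation}
In particular, as $T\to0$, uniformly for $\xi\le1$,
\begin{equation}
K\ge\Big(\kappa_M-\frac{\Lambda\xi}2\Big)T-g\Big(\frac{T\xi}2\Big)-O\big(T^{3/2}\ln(1/T)\big). \label{asym}
\end{equation}
\end{theorem}

We next derive upper bounds for other constellations. Each attack below reproduces Bob's output states exactly, so no parameter estimation can exclude it. An upper bound obtained in this way at $\xi=0$ holds for every $\xi$. Indeed, Eve can add the random displacement herself and record it, which neither raises $I$ nor lowers $\chi$.

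\paragraph{Comparison with all modulations of coherent states.}
Let Alice send $\ket\alpha$ with any distribution of finite mean photon number $n_c$, and let $T<1/2$. Eve realizes the line as a loss $\eta=T/(1+\delta)$ followed by a quantum-limited amplifier of gain $1+\delta$, where $\delta=T\xi/2$. She keeps the reflected mode $E_1$ and the idler $E_2$.

Suppose first that Bob measures $\hat x$ and that Eve measures $\hat x$ on $E_1$. They observe $U=2\,\mathrm{Re}\,\alpha$ in independent Gaussian noises, with signal-to-noise factors $t=T/(1+2\delta)$ and $t_E=1-\eta$. Let $\iota(t)$ be the mutual information between $U$ and $\sqrt t\,U$ plus standard Gaussian noise. Its derivative is half the minimum mean-square error $\mmse(t)$, which is nonincreasing \cite{GSV}. The two outcomes share information $\iota(t)+\iota(t_E)-\iota(t+t_E)$, so
\begin{align*}
\beta I(\alpha:Y)-\chi(Y:E_1)&\le\iota(t+t_E)-\iota(t_E)-(1-\beta)\iota(t)\\
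&\le\frac t2\big[\mmse(t_E)-(1-\beta)\mmse(t)\big].
\end{align*}

An observation at $t_E$ is equivalent to two independent observations at $t$ and $t_E-t$. Condition on the first and estimate linearly from the second. Jensen's inequality then gives $\mmse(t_E)\le v/[1+(t_E-t)v]$, with $v=\mmse(t)$. Maximizing over $v\ge0$ and using $t_E-t\ge1-2T$, we find
\begin{equation}
\beta I(\alpha:Y)-\chi(Y:E_1)\le\frac{\kappa_{\rm coh}\,t}{1-2T},\qquad
\kappa_{\rm coh}=\tfrac12\big(1-\sqrt{1-\beta}\big)^2. \label{kcoh}
\end{equation}
For heterodyne detection each of the two outcomes has $t=T/(2+2\delta)$. By the chain rule, we apply (\ref{kcoh}) to the first outcome, and then to the second with the posterior distribution of $\alpha$. In both cases the total is at most $\kappa_{\rm coh}T/(1-2T)$.

The idler contributes a further nonnegative term. Since conditioning cannot increase entropy,
\[
\chi(Y:E_2|E_1)\ge S(E_2|E_1\alpha)-S(E_2|Y)=g(\delta)-S(E_2|Y).
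\]
Given $\alpha$, Bob and $E_2$ share a displaced two-mode squeezed vacuum. Gaussian conditioning shows that a homodyne outcome leaves $E_2$, up to a unitary independent of $\alpha$, in a coherent state of mean photon number $\delta\eta|\alpha|^2/(1+2\delta)$. A heterodyne outcome leaves it in a pure state independent of $\alpha$. So $S(E_2|Y)\le g(\delta Tn_c)$, and for either detector
\begin{equation}
K_{\rm coh}\le\frac{\kappa_{\rm coh}T}{1-2T}-\max\{0,\,g(\delta)-g(\delta Tn_c)\}. \label{coh}
\end{equation}
At $\beta=1$ this reproduces the familiar slope $1/2$ of the Gaussian modulation \cite{GG02R,Grosshans05}.

\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\hline
 & & \multicolumn{3}{c}{$\xi=0$, $T\to0$} & $\xi=0.01$, $T=10^{-5}$\\
Constellation & $q$ & $\beta=1$ & $\beta=0.95$ & $\beta=0.8$ & $\beta=0.95$\\
\hline
\multicolumn{6}{l}{\emph{Lower bounds on $K/T$, present protocol}}\\
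4 states & $1/3$ & 0.237 & 0.218 & \textbf{0.162} & 0.109\\
6 states & $2/5$ & 0.377 & \textbf{0.344} & \textbf{0.245} & \textbf{0.224}\\
8 states & $1/2$ & 0.469 & \textbf{0.420} & \textbf{0.273} & \textbf{0.288}\\
10 states & $1/2$ & \textbf{0.536} & \textbf{0.481} & \textbf{0.313} & \textbf{0.331}\\
\hline
\multicolumn{6}{l}{\emph{Upper bounds on $K/T$}}\\
Any coherent states & & 0.500 & 0.302 & 0.153 & 0.213\\
PASCS, $\alpha=0.13$ & & 0.066 & 0.063 & 0.053 & 0.063\\
\hline
\end{tabular}
\caption{Rates in nats, obtained by substitution in Eqs.~(\ref{finite}), (\ref{coh}) and (\ref{pascs}). The state counts include the test states. Bold entries exceed the coherent-state bound. In the last column that bound is evaluated for $n_c\le100$.}
\label{tab}
\end{table}

Table \ref{tab} shows that four, six and ten states exceed (\ref{coh}) at $\beta=0.8$, $0.95$ and $1$, respectively. Its last column corresponds to 250 km of fiber at $0.2$ dB/km. It uses $\zeta^2=1,\,3,\,3+\sqrt6,\,5+\sqrt{10}$ for $M=2,3,4,5$. For example, with eight states $\kappa_4>0.4205$, $g(\delta')<0.0904\,T$ and $\Pi<0.0413\,T$. The remaining terms of (\ref{finite}) subtract less than $0.0002\,T$.

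The gain carries over to noise tolerance. Setting $\xi=\theta/\ln(1/T)$ gives $g(\delta)/T\to\theta/2$ as $T\to0$. By (\ref{asym}), our rate is then positive at high loss whenever $\theta<2\kappa_M$. By (\ref{coh}), the rate of any fixed coherent-state modulation is negative whenever $\theta>2\kappa_{\rm coh}$.

\paragraph{Comparison with PASCS and with squeezed constellations.}
The differential entropies of the two quadratures satisfy $h(\hat x)+h(\hat p)\ge\ln2\pi e$ \cite{BBM}. For homodyne detection this gives
\begin{equation}
I(J:Y)\le\tfrac12\ln\big[\mathrm{Var}(\hat x)\,\E\,\mathrm{Var}(\hat p|J)\big], \label{unc}
\end{equation}
with the variances evaluated at Bob's input. A PASCS of real amplitude $\alpha$ has
\[
\av{\hat n}=\frac{\alpha^2(4+5\alpha^2+\alpha^4)}{1+3\alpha^2+\alpha^4},\qquad
\av b=\frac{\alpha(2+4\alpha^2+\alpha^4)}{1+3\alpha^2+\alpha^4}.
\]
For the four-phase constellation at $\xi=0$, the two variances in (\ref{unc}) are $1+2T\av{\hat n}$ and $1+2T(\av{\hat n}-\av b^2)$. At the amplitude $\alpha=0.13$ of Ref.~\cite{Aguiar}, even ignoring Eve,
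\begin{equation}
K_{\rm PASCS}\le\beta T\big(2\av{\hat n}-\av b^2\big)<0.066\,\beta T . \label{pascs}
\end{equation}
At $\beta=1$, the slope of our four-state protocol is $3.6$ times this bound. At $\xi=0.01$ its rate (\ref{finite}) is still positive at $T=10^{-16}$. This is formally 800 km, against the 220 km reported in Ref.~\cite{Aguiar}.

There is also a general obstruction. Suppose that the states Alice sends, including any test states, form a fixed finite set of \emph{linearly independent} pure states $\ket{\psi_j}$ of finite energy. Suppose also that at least one key state is not coherent. Let $\tau$ denote the average key state.

Let $1-\mu_j$ be the largest eigenvalue of the pure-loss output of $\ket{\psi_j}$, with eigenvector $\ket{\phi_j}$ and $\av{0|\phi_j}\ge0$. The output is the vacuum with probability $1-O(T)$. Hence $\mu_j=O(T)$ and $\av{\phi_j|\phi_k}=1+O(T)$. The block of the output on $\{\ket0,\ket1\}$ has determinant $T\nu_j+o(T)$, where
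\[
\nu_j=\av{\hat n}_{\psi_j}-|\av b_{\psi_j}|^2 .
\]
Eigenvalue interlacing gives $\mu_j\ge T\nu_j+o(T)$. Moreover $\nu_j>0$ unless $\ket{\psi_j}$ is coherent.

Eve applies the map
\[
\ket{\psi_j}\mapsto\sqrt{1-\mu_j}\,\ket{\phi_j}_B\ket{e_j}_E+\sqrt{\mu_j}\,\ket{r_j}_{BE}.
\]
Here $\ket{r_j}$ purifies the rest of the output state. It uses a subspace of $E$ orthogonal to all the $\ket{e_k}$ and to the subspaces used for other labels. The map is an isometry if the unit vectors $\ket{e_j}$ satisfy
\[
\av{e_j|e_k}=\frac{\av{\psi_j|\psi_k}}{\sqrt{(1-\mu_j)(1-\mu_k)}\,\av{\phi_j|\phi_k}}
=\av{\psi_j|\psi_k}+O(T)\qquad(j\ne k).
\]
Such vectors exist for small $T$, because the Gram matrix of the signals is positive definite.

Let $\mu$ be the mean of $\mu_j$ over key rounds, which is of exact order $T$. Eve's state is block diagonal. Its block spanned by the $\ket{e_j}$ has weight $1-\mu$, the same rank as $\tau$, and nonzero eigenvalues within $O(T)$ of those of $\tau$. Thus
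\[
S(E)\ge S(\tau)-\mu\ln\mu-O(T).
\]
For homodyne or heterodyne detection, $S(E|Y)=S(A|Y)\le S(\tau)$. So $\chi(Y:E)$ is at least of order $T\ln(1/T)$. On the other hand $I(J:Y)=O(T)$. For homodyne detection this follows from (\ref{unc}). For heterodyne detection $I(J:Y)\le\ln(1+n_B)$, because coherent states minimize the entropy of the outcome \cite{Lieb}. Therefore $K<0$ for all sufficiently small $T$.

Distinct PASCS have Bargmann functions proportional to $(1+\alpha_jz)e^{\alpha_jz}$, so they are linearly independent. The same holds for distinct pure Gaussian states, whose Bargmann functions are exponentials of polynomials with nonconstant differences. If all key states are coherent, (\ref{coh}) applies instead. We have proved the following.

\begin{theorem}
With homodyne or heterodyne detection, the four-state PASCS protocol of any fixed nonzero amplitude has $K<0$ for all sufficiently small $T$, even at $\xi=0$. Every fixed finite constellation of pure Gaussian states has $\limsup_{T\to0}K/T\le\kappa_{\rm coh}$.
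\end{theorem}

For weak PASCS the numbers $\nu_j$ are small, so this attack matters only at extreme loss. Our constellations escape it because their $2M$ states span only $M$ dimensions.

\paragraph{Comparison with four coherent states at perfect reconciliation.}
We first compute Eve's information when she only collects the lost light. Let the average state $\tau$ have finite rank and finite energy, with nonzero eigenvalues $\lambda_j$. Assume that $\tr\tau b=0$ and that $b$ maps the support of $\tau$ into itself.

Relative to $\gamma$, the outcome $y$ acts on Eve's mode through the Kraus operator $(1-T)^{\hat n/2}\exp(\sqrt T\,yb-Tb^2/2)$. On the support of $\tau$, the first factor is an isometry times $1+O(T)$. Up to that isometry, Eve's unnormalized conditional state is
\[
\tau+\sqrt T\,y\,(b\tau+\tau b^\dagger)+O(Te^{c|y|})
\]
for some constant $c$, and her average state is $\tau+O(T)$. We expand the relative entropy between the normalized conditional state and the average to second order. The bound $D(\rho\|\sigma)\le\|\rho-\sigma\|_1^2/\lambda_{\min}(\sigma)$ justifies dominated convergence, and we get
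\begin{equation}
\lim_{T\to0}\frac{\chi(Y:E)}T=\frac12\sum_{j,k}\frac{|(b\tau+\tau b^\dagger)_{jk}|^2}{\ell(\lambda_j,\lambda_k)},
\qquad \ell(a,a')=\frac{a-a'}{\ln a-\ln a'}, \label{BKM}
\end{equation}
with $\ell(a,a)=a$.

For the four equiprobable coherent states $\ket{i^l\sqrt n}$, the eigenvalues of $\tau$ are the Poisson probabilities modulo 4,
\[
\pi_k=\tfrac14\big[1+(-1)^ke^{-2n}+2e^{-n}\cos(n-k\pi/2)\big].
\]
The nonzero entries of $b\tau$ satisfy $|(b\tau)_{k-1,k}|^2=n\pi_k\pi_{k-1}$. With homodyne detection $I(J:Y)\le Tn$, and so
\[
\limsup_{T\to0}\frac KT\le nF(n),\qquad F(n)=1-\sum_{k\in\mathbb Z_4}\frac{\pi_k\pi_{k-1}}{\ell(\pi_k,\pi_{k-1})}.
\]

The function $aa'/\ell(a,a')=\int_0^1[v/a+(1-v)/a']^{-1}dv$ is concave and homogeneous. Increasing $n$ convolves $\pi$ with another probability distribution. Hence $F$ is nonincreasing. Substitution gives
\[
\begin{array}{c|cccccc}
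n&0&0.23&0.39&0.52&0.65&0.83\\ \hline
F(n)\le&1&0.586&0.441&0.349&0.273&0.190
\end{array}
\]
Multiplying each bound by the next value of $n$, and the last one by $1.2$, shows that $nF(n)\le0.23$ for $n\le1.2$. For $n\ge1.2$, the inequality $\ell(a,a')\le(a+a')/2$ gives
\[
nF(n)\le\frac n2\sum_k\frac{(\pi_k-\pi_{k-1})^2}{\pi_k+\pi_{k-1}}
\le\frac{n(e^{-2n}+e^{-4n})}{1-\sqrt2\,e^{-n}}<0.21 .
\]
So at $\beta=1$ our four states, with $\kappa_2=(3-\ln3)/8>0.237$, outperform these four coherent states at every amplitude.

\paragraph{Approach to the repeaterless capacity.}
Take $\beta=1$ and $\xi=0$, and allow arbitrary weights $\lambda_k$. Equations (\ref{C}) and (\ref{line}) give $C\Psi=0$, that is, $\Psi_m=(\sqrt T R)^m\Psi_0/\sqrt{m!}$. The constraint on Alice's marginal becomes
\[
\tau=\sum_m\frac{T^m}{m!}R^m\,\Psi_0\Psi_0^\dagger\,R^{\dagger m}.
\]
The linear map acting on $\Psi_0\Psi_0^\dagger$ is the exponential of $X\mapsto TRXR^\dagger$, so it is invertible. The data therefore determine $\rho_{AB}$, which must be the pure-loss state, and (\ref{BKM}) applies.

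Put $q_k=\lambda_k/\lambda_{k-1}$. Since $\ell(a,a')\ge\sqrt{aa'}$, the limit (\ref{BKM}) is at most $\sum_kk\lambda_k\sqrt{q_k}$. In (\ref{I}) we have $\tr\tau Q^2=\sum_kk\lambda_k(1+q_k)$, and (\ref{D}) gives $D(P\|\gamma)=O(T^2)$. Using $2/(1+v)\ge(3-v)/2$, we obtain
\[
\liminf_{T\to0}\frac KT\ge\sum_kk\lambda_k\Big(\frac32-\frac{q_k}2-\sqrt{q_k}\Big).
\]
Choose $\lambda_k\propto r^2$ with $r=M-k$. Then $\sqrt{q_k}=r/(r+1)$, and $r^2$ times the bracket is at least $2r-5/2$. Therefore
\begin{align*}
\liminf_{T\to0}\frac KT&\ge\frac{\sum_{r=1}^{M-1}(M-r)(2r-\frac52)}{\sum_{r=1}^Mr^2}\\
&=\frac{(M-1)(4M-11)}{2(M+1)(2M+1)}\ge1-\frac{21}{4M}.
\end{align*}

For the converse, take any $M$ key states of finite energy, pure or mixed. Let Eve measure on the lost light the same quadrature as Bob. If $X$ is that quadrature at the input and $X_0$ is the vacuum noise, their outcomes are
\[
Y=\sqrt T\,X+\sqrt{1-T}\,X_0,\qquad Y_E=\sqrt{1-T}\,X-\sqrt T\,X_0 .
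\]
This transformation is a rotation, so
\[
K\le I(J:Y)-I(Y:Y_E)=h(X)+h(X_0)-h(Y_E)-h(Y|J).
\]
Let $\mathcal N=e^{2h(X)}/(2\pi e)$, and note that $h(X|J)\ge h(X)-\ln M$. Apply the entropy power inequality to $Y_E$, and its conditional form to $Y$. Together with the Cauchy--Schwarz inequality this gives
\[
e^{2K}\le\frac{\mathcal N}{[(1-T)\mathcal N+T]\,[1-T+T\mathcal N/M^2]}\le\frac1{(1-T+T/M)^2}.
\]
The two directions combine as follows.

\begin{theorem}
Every homodyne protocol with $M$ key states of finite energy satisfies
\[
K\le-\ln(1-T+T/M)
\]
on every line $(T,\xi)$. At $\beta=1$ and $\xi=0$, the protocol of Section 2 with $\lambda_k\propto(M-k)^2$ has $\liminf_{T\to0}K/T\ge1-21/(4M)$. Hence the smallest possible relative gap to the capacity $-\ln(1-T)$ at high loss lies between $1/M$ and $21/(4M)$.
\end{theorem}

\section{Conclusion}

We have given a discrete-modulation CV-QKD protocol with non-Gaussian signals and an explicit key rate against arbitrary collective attacks. At high loss and low noise, its four-state version improves on both the PASCS protocol and the usual four coherent states. With four to ten states, depending on the reconciliation efficiency, it surpasses every modulation of coherent states. No fixed finite constellation of pure Gaussian states shares this property. Larger constellations approach the repeaterless capacity at the optimal order $1/M$.

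The analysis is asymptotic and assumes exact state preparation. Detector loss and noise are covered by attributing them to Eve. The constants in Theorem \ref{main} are intended for high loss and are loose at short distances. The upper bounds concern the rate (\ref{K}), and do not address postselection or other forms of classical processing. Imperfect sources and finite-size security against general attacks remain to be treated.

\end{document}
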